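\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{Optimal restriction estimates for Cantor sets on the parabola and the paraboloid}
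\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B10 (primary) 28A80 (secondary)}
\keywords{Cantor sets, Restriction estimate, Salem set, Ahlfors regular measure}

\begin{abstract}
For every $0<\alpha<1$ we construct a measure $\nu$ on a subset of the parabola of Hausdorff dimension $\alpha$ such that $\nu(B(x,r))\lesssim r^\alpha$, $|\widehat\nu(\xi)|\lesssim|\xi|^{-\alpha/2}$, and $f\mapsto\widehat{fd\nu}$ maps $L^q(\nu)$ to $L^p(\bR^2)$ exactly when $p\geq\max(4,3q')/\alpha$. No set of this dimension admits a larger range. Ryou had obtained $q=2$, $p>6/\alpha$, with an $\epsilon$-loss in the other two bounds. On the paraboloid in $\bR^d$ we reach the endpoint $q=2$, $p=2(d+1)/\alpha$ for all $0<\alpha<d-1$, even with an Ahlfors regular Salem measure, and we find the whole range of $(p,q)$ for this measure when $\alpha\leq\max(d/2,d-\sqrt d)$. We also obtain the endpoint of the theorem of {\L}aba and Wang, and we show that an Ahlfors regular measure of dimension $\alpha<1$ on the parabola never has Fourier decay $|\xi|^{-\alpha/2}$.
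\end{abstract}
\maketitle

\section{Introduction}
For a finite Borel measure $\nu$ on $\bR^d$ and $f\in L^1(\nu)$, put
\[
\widehat{fd\nu}(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,d\nu(x),\qquad \xi\in\bR^d.
\]
The restriction problem for $\nu$ asks for the exponents $1\leq p,q\leq\infty$ such that
\begin{equation}\label{ext}
\norm{\widehat{fd\nu}}_{L^p(\bR^d)}\leq C_{p,q}\norm{f}_{L^q(\nu)}\qquad\forall f\in L^q(\nu).
\end{equation}
For the surface measure on $\bP^{d-1}:=\{(x,|x|^2):x\in[0,1]^{d-1}\}$ and $q=2$, the answer is the Stein--Tomas range $p\geq2(d+1)/(d-1)$. If one knows only that $\nu(B(x,r))\leq Cr^a$ and $|\widehat\nu(\xi)|\leq C|\xi|^{-b/2}$, then \eqref{ext} holds for $q=2$ and $p\geq(4d-4a+2b)/b$ by the work of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi}, and Bak and Seeger \cite{BS}. This range cannot be enlarged in general \cite{HL,Ch16,FHR}.

Individual measures may do better. When the support has Hausdorff dimension $\alpha$, the condition $p\geq2d/\alpha$ is necessary. For $q=2$, the exponent $2d/\alpha$ was attained by Chen \cite{Ch14} and by Chen and Seeger \cite{CS} when $d/\alpha$ is an integer, and by Shmerkin and Suomala \cite{SS} when $d=1$ and $\alpha>1/2$. {\L}aba and Wang \cite{LW} treated every $0<\alpha<d$, but only for $p>2d/\alpha$; the endpoint for general $\alpha$ is recorded as an open problem in \cite{Ry}. For the single function $f=1$ it has been attained by Dobronravov; see the introduction of \cite{CP}.

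On the paraboloid, Knapp's example imposes the further condition $p\geq(d+1)q'/\alpha$, where $1/q+1/q'=1$. Our starting point is the following result.

\begin{thm}[Ryou \cite{Ry}]\label{Ryou}
For each $0<\alpha<1$ there is a probability measure $\nu$ on $\bP^1$, with support of Hausdorff dimension $\alpha$, such that $\nu(B(x,r))\leq C_\epsilon r^{\alpha-\epsilon}$ and $|\widehat\nu(\xi)|\leq C_\epsilon(1+|\xi|)^{-\alpha/2+\epsilon}$ for all small $\epsilon>0$, and \eqref{ext} holds for $q=2$ and $p>6/\alpha$.
\end{thm}

Later, Demeter, Jung and Ryou \cite{DJR} found finite $\Lambda(p)$-sets of maximal size on curved hypersurfaces. Weak limits of the associated measures satisfy $\nu(B(x,r))\leq Cr^\alpha$ and \eqref{ext} with $q=2$, $p=2(d+1)/\alpha$. However, the dimension of the support is not bounded from above there, and the generic limit is equivalent to surface measure \cite[Section 2]{DJR}.

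A related question of Mitsis \cite{Mi} asks whether a measure of non-integer dimension $\alpha$ can have Fourier decay $|\xi|^{-\alpha/2}$ while being \emph{Ahlfors regular}. The latter means that $\nu(B(x,r))$ is comparable to $r^\alpha$ for $x\in\supp\nu$ and $0<r\leq1$.

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may always depend on $d$, $\alpha$ and the Lebesgue exponents; other dependences are shown by subscripts. We set $n=d-1$, $\xi=(\xi',\xi_d)\in\bR^n\times\bR$ and $e(t)=e^{2\pi it}$.

Our first theorem removes every loss from Theorem \ref{Ryou} and covers all $q$.

\begin{thm}\label{M1}
Let $0<\alpha<1$. There is a Borel probability measure $\nu$ on $\bP^1$ with the following properties.
\begin{itemize}
\item[(1)] Its support has Hausdorff dimension $\alpha$.
\item[(2)] $\nu(B(x,r))\lesssim r^\alpha$ for all $x\in\bR^2$ and $r>0$.
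\item[(3)] $|\widehat\nu(\xi)|\lesssim(1+|\xi|)^{-\alpha/2}$ for all $\xi\in\bR^2$.
\item[(4)] The estimate \eqref{ext} holds if and only if $p\geq4/\alpha$ and $p\geq3q'/\alpha$.
\end{itemize}
\end{thm}

In particular \eqref{ext} holds for $(q,p)=(2,6/\alpha)$ and for $(q,p)=(4,4/\alpha)$. The construction works in every dimension, and it has an Ahlfors regular version, which is the case $\kappa=0$ of the next theorem.

\begin{thm}\label{M2}
Let $d\geq2$, $0<\alpha<d-1$, $\kappa\in\{0,4\}$ and $k=\lceil d/(d-\alpha)\rceil$. There is a Borel probability measure $\nu$ on $\bP^{d-1}$ with the following properties.
\begin{itemize}
\item[(1)] $\nu(B(x,r))\approx r^\alpha(\log(2/r))^{-\kappa}$ for $x\in\supp\nu$ and $0<r\leq1$. Hence $\supp\nu$ has Hausdorff dimension $\alpha$.
\item[(2)] $|\widehat\nu(\xi)|\lesssim|\xi|^{-\alpha/2}(\log|\xi|)^{(3-\kappa)/2}$ for $|\xi|\geq2$.
\item[(3)] The estimate \eqref{ext} holds whenever
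\[
p\geq\frac{(d+1)q'}{\alpha}\qquad\text{and}\qquad p>p_*:=\frac{2(d+2)(d-1)}{d\alpha}.
\]
This includes the endpoint $q=2$, $p=2(d+1)/\alpha$.
\item[(4)] If $\alpha+k\leq d+1$, then $p_*$ can be replaced by $2d/\alpha$ in \textup{(3)}.
\item[(5)] If $2k\leq d+2$, then \eqref{ext} holds for $q=p>2d/\alpha$.
\end{itemize}
\end{thm}

The hypothesis of (4) is satisfied if $\alpha\leq\max(d/2,d-\sqrt d)$, and that of (5) if $\alpha\leq\max(d/2,d-2)$. The measure before it is lifted to the paraboloid settles the endpoint problem of {\L}aba and Wang.

\begin{thm}\label{M3}
Let $n\geq1$ and $0<\alpha<n$. There is a probability measure $\mu$ on a compact subset of $\bR^n$ of Hausdorff dimension $\alpha$ such that $\mu(B(x,r))\lesssim r^\alpha$, $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\alpha/2}$ and
\[
\norm{\widehat{fd\mu}}_{L^{2n/\alpha}(\bR^n)}\lesssim\norm{f}_{L^2(\mu)}\qquad\forall f\in L^2(\mu).
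\]
\end{thm}

The last theorem collects the obstructions. Parts (1) and (2) are essentially known \cite{HL,Ry,SR}, and we include their short proofs.

\begin{thm}\label{M4}
Let $0<\alpha<d-1$ and let $\nu$ be a probability measure on $\bP^{d-1}$ whose support has Hausdorff dimension $\alpha$.
\begin{itemize}
\item[(1)] If \eqref{ext} holds, then $p\geq2d/\alpha$ and $p\geq(d+1)q'/\alpha$.
\item[(2)] If $\nu$ is Ahlfors regular, then \eqref{ext} fails for $p=2d/\alpha$.
\item[(3)] If $\nu$ is Ahlfors regular and $\alpha<1$, then
\[
\limsup_{|\xi|\to\infty}|\xi|^{\alpha/2}(\log|\xi|)^{-1/2}|\widehat\nu(\xi)|>0.
\]
\end{itemize}
\end{thm}

Thus Theorem \ref{M1} has the largest possible range among sets of dimension $\alpha$. For $\kappa=0$, Theorem \ref{M2}(4) has the largest possible range among Ahlfors regular measures. Part (3) answers Mitsis's question in the negative for measures on the parabola, so the two values of $\kappa$ cannot be merged. A logarithmic obstruction of a similar kind, for weighted estimates on the circle, was found by Orponen \cite{Or}.

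On the parabola the range of exponents is now settled, but we do not determine the best power of the logarithm for Ahlfors regular measures. For $d\geq3$ we do not prove (4) for all $\alpha<d-1$, nor the endpoint $p=2d/\alpha$ for $\kappa=4$. The first of these statements would imply the restriction conjecture for the paraboloid in $\bR^d$ (Remark \ref{conj}).

\subsection{Outline of the paper}
The arguments of \cite{LW,Ry} use $\Lambda(p)$-sets and lose a constant at each scale. We compare the fractal measure directly with its absolutely continuous approximations, and then apply estimates for the whole paraboloid.

In Section \ref{secCan} we construct the Cantor set. It is a martingale construction in the spirit of \cite{SS}, with translations as in \cite{Bl}. The translations are selected so that the same bounds hold on every piece of the set after rescaling, which is what the endpoint requires. Section \ref{secFD} gives the Fourier decay.

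Section \ref{secApp} contains the main step. Up to a uniformly small error, $\widehat{fd\nu}$ is locally the extension of an $L^2$ function with respect to an approximating measure. The proof uses Maurey's empirical method, as in the proofs of the restricted isometry property \cite{RV,HR}, and the Hahn--Banach theorem, as in dense model theorems (see \cite{CG}). At a single scale, the combination of random selection with a restriction estimate for the ambient manifold appears in \cite{DJR}, building on Bourgain's work on $\Lambda(p)$-sets \cite{Bo}. Theorem \ref{M3} is proved in the same section.

In Section \ref{secBil} we transfer Tao's bilinear estimate \cite{Ta03} to $\nu$ and pass to linear estimates, adapting the strategy of Tao, Vargas and Vega \cite{TVV}. This gives Theorem \ref{M1} and Theorem \ref{M2}(3). In Section \ref{secMul} we prove a $k$-linear estimate and combine it with the method of Bourgain and Guth \cite{BG} to finish the proof of Theorem \ref{M2}. Theorem \ref{M4} is proved in Section \ref{secSharp}, and two general lemmas are proved in Section \ref{secAppen}.

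\section{The construction of a Cantor set}\label{secCan}
Fix $0<\alpha<n$ and $\kappa\in\{0,4\}$. Choose an integer $T\geq2$ with $2^{\kappa/\alpha}T^{-n/\alpha}\leq1/(4T)$, and for $j\geq0$ put
\[
w_j=T^{-nj},\qquad r_j=\big((1+j)^\kappa w_j\big)^{1/\alpha},\qquad \ell_j=\sum_{l\geq j}r_l .
\]
Then
\begin{equation}\label{ratio}
T^{-n/\alpha}\leq r_{j+1}/r_j\leq 1/(4T),\qquad r_j\leq\ell_j\leq2r_j.
\end{equation}

We define families $\cQ_j$ of cubes $P=a_P+[0,\ell_j]^n$, the \emph{cells of level $j$}. Let $\cQ_0=\{[0,\ell_0]^n\}$. For each $P\in\cQ_j$ we will select a vector $V_P\in[0,1]^n$. The children of $P$ are then the $T^n$ cubes
\[
a_P+\frac{r_j}{T}(m+V_P)+[0,\ell_{j+1}]^n,\qquad m\in\{0,\dots,T-1\}^n,
\]
and $\cQ_{j+1}$ consists of all these children. They lie in $P$ and are $r_j/(2T)$-separated. Let $\mu$ be the probability measure that gives mass $w_j$ to each cell of level $j$.

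Let $Y_0,Y_1,\dots$ be independent and uniform on $[0,1]^n$, and let $\phi_j$ be the density of $\sum_{l\geq j}r_lY_l$. It is supported in $[0,\ell_j]^n$. By \eqref{ratio}, $|\widehat{\phi_j}(\zeta)|\lesssim_N(1+r_j|\zeta|)^{-N}$ for every $N$, so $|\partial^\beta\phi_j|\lesssim_\beta r_j^{-n-|\beta|}$. The densities
\[
\mu_j=w_j\sum_{P\in\cQ_j}\phi_j(\cdot-a_P),
\]
regarded as measures, converge weakly to $\mu$. They satisfy $\norm{\mu_j}_\infty\lesssim w_jr_j^{-n}$.

Let $\Phi(x)=(x,|x|^2)$, let $\nu$ be the image of $\mu$ under $\Phi$, and write
\[
\cE_\mu f(\xi)=\int f(x)e(-\xi\cdot\Phi(x))\,d\mu(x).
\]
The measure $\mu$ lives on $[0,2]^n$. A parabolic dilation moves $\nu$ into $\bP^{d-1}$ and affects only constants, so we ignore this point.

For $Q\in\cQ_i$, the map $x\mapsto(x-a_Q)/r_i$ turns the construction inside $Q$ into a construction of the same kind, with weights $w_j$ and scales $r_{i+j}/r_i$. We denote the resulting probability measures by $\mu^Q$ and $\mu_j^Q$, and call $\mu^Q$ a \emph{blow-up of depth $i$}. The original measure is the blow-up of depth $0$.

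\emph{Outside the proof of Proposition \ref{select}, $\mu$ will denote an arbitrary blow-up, and $r_j$, $\cQ_j$, $\mu_j$ will refer to that blow-up. Implicit constants do not depend on the blow-up.} The bounds \eqref{ratio} remain true, and at depth $i$,
\begin{equation}\label{weights}
w_j=r_j^\alpha\Big(\frac{1+i}{1+i+j}\Big)^\kappa,\qquad\text{so that}\qquad (1+j)^{-\kappa}r_j^\alpha\leq w_j\leq r_j^\alpha .
\end{equation}
For $Q\in\cQ_j$, let $f_Q=f\one_Q$ and $f^Q(u)=f(a_Q+r_ju)$. Then
\begin{equation}\label{rescale}
\cE_\mu f_Q(\xi)=w_j\,e(-\xi\cdot\Phi(a_Q))\,\cE_{\mu^Q}f^Q(L_Q\xi),\qquad L_Q\xi=\big(r_j(\xi'+2\xi_da_Q),\,r_j^2\xi_d\big).
\end{equation}
Here $\det L_Q=r_j^{d+1}$, $\norm{L_Q}\lesssim r_j$ and $\norm{f^Q}_{L^q(\mu^Q)}=w_j^{-1/q}\norm{f_Q}_{L^q(\mu)}$. The same identity relates $\mu_{j+l}$ to $\mu_l^Q$.

\begin{lem}\label{reg}
We have $\mu(B(x,r))\lesssim r^\alpha$ for all $x$ and $r$. At depth $0$, $\mu(B(x,r))\approx r^\alpha(\log(2/r))^{-\kappa}$ for $x\in\supp\mu$ and $0<r\leq1$.
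\end{lem}
\begin{proof}
If $r_{j+1}<r\leq r_j$, the ball meets $O(1)$ cells of level $j$. If its center lies in $\supp\mu$, it contains a cell of level $j+O(1)$. Now use \eqref{weights}.
\end{proof}

This proves Theorem \ref{M2}(1), whatever the $V_P$ are. We select them with the help of a countable family $\cH$ of test functions on $[0,2]^n$. It consists of the following, where $C_0=C_0(d)$ is a large constant.
\begin{itemize}
\item[(a)] The real and imaginary parts of $e(-\xi\cdot\Phi(x))$, for $\xi\in(16n)^{-1}\bZ^d$.
\item[(b)] For dyadic $R\geq2$ and dyadic $s\in[1/R,1]$, the indicators of the sets $\{|\widetilde G|>3s/4\}$, where
\begin{equation}\label{emp}
\widetilde G(x)=\frac1M\sum_{l=1}^Me(\theta_l+\xi_l\cdot\Phi(x)),\qquad M=\lceil C_0s^{-2}\log R\rceil,
\end{equation}
and $(\theta_l,\xi_l)\in([0,1]\times B(0,2R))\cap(C_0R)^{-1}\bZ^{d+1}$.
\item[(c)] For dyadic $\delta\leq1$ and $0\leq m<n$, the indicators of the $2\delta$-neighborhoods of $(2/\delta)^{O(1)}$ affine $m$-planes. These are chosen so that, within $[0,2]^n$, the $\delta$-neighborhood of any $m$-plane lies in one of them.
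\end{itemize}
By counting, we can assign weights $H(h)\geq1$ with $\sum_{h\in\cH}e^{-H(h)}\leq1$ such that, in the three cases respectively,
\[
H\lesssim\log(2+|\xi|),\qquad H\lesssim s^{-2}(\log R)^2,\qquad H\lesssim\log(2/\delta).
\]

\begin{prop}\label{select}
The vectors $V_P$ can be selected so that the following holds for every blow-up and every $j\geq0$. There are nonnegative densities $\mu_{j,b}$, $b\geq0$, with $\mu_{j,0}=\mu_j$ and $\mu_{j,b}\to\mu_{j+1}$ uniformly as $b\to\infty$, such that
\[
\mu_{j,b+1}-\mu_{j,b}=\sum_{P\in\cQ_j}\sigma_P\Delta_P .
\]
Here $\sigma_P=\pm1$ and $\Delta_P$ depend on $b$, the function $\Delta_P$ is smooth and supported in $P$, and
\begin{equation}\label{Delta}
|\Delta_P|\leq\mu_{j,b},\qquad|\partial^\beta\Delta_P|\lesssim_\beta2^{-b/n}w_jr_j^{-n-|\beta|}.
\end{equation}
Moreover, for every $h\in\cH$,
\begin{equation}\label{cancel}
\Big|\int h\,(\mu_{j,b+1}-\mu_{j,b})\Big|\lesssim\big(H(h)+\log(2+j)\big)^{1/2}\Big(\sum_{P\in\cQ_j}\Big|\int h\Delta_P\Big|^2\Big)^{1/2}.
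\end{equation}
\end{prop}

There are infinitely many blow-ups, so a union bound over independent choices does not give this. We use instead the following lemma, which is proved in Section \ref{secAppen}.

\begin{lem}\label{signs}
Consider a finite rooted tree whose leaves all lie at the same level, and let $t(Q)$ be the height of a vertex $Q$ above the leaves. For each vertex $Q$ and each $h\in\cH$, let $c^{Q,h}$ be a real vector indexed by the leaves below $Q$. Then there are signs $\sigma_P$, indexed by the leaves, such that for all $Q$ and $h$,
\[
\Big|\sum_P\sigma_Pc_P^{Q,h}\Big|\leq2\Big(H(h)+\log\big(2(t(Q)+2)^2\big)\Big)^{1/2}|c^{Q,h}|.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{select}]
We work at depth $0$ and suppose that the cells of level $j$ have been fixed. For $P\in\cQ_j$ and $V\in[0,1]^n$, let
\[
\psi_{P,V}=w_{j+1}\sum_{m\in\{0,\dots,T-1\}^n}\phi_{j+1}\Big(\cdot-a_P-\frac{r_j}T(m+V)\Big).
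\]
Then $\mu_{j+1}=\sum_P\psi_{P,V_P}$. If $m$ and $V$ are independent and uniform, then $(m+V)/T$ is uniform on $[0,1]^n$. Hence the average of $\psi_{P,V}$ over $V\in[0,1]^n$ is $\mu_j\one_P$.

We locate $V_P$ by bisecting $[0,1]^n$ repeatedly, cycling through the coordinates. After $b$ bisections we have a box $D_{P,b}$ of diameter $O(2^{-b/n})$. Let $\mu_{j,b}$ be the sum over $P$ of the averages of $\psi_{P,V}$ over $V\in D_{P,b}$. The averages over the two halves of $D_{P,b}$ have the form $\mu_{j,b}\one_P\pm\Delta_P$, and the sign $\sigma_P$ decides which half is kept. Both averages are nonnegative, which gives the first bound in \eqref{Delta}. The second follows from the mean value theorem in $V$.

To choose the signs, apply Lemma \ref{signs} to the tree of cells of level at most $j$, with
\[
c_P^{Q,h}=\int h\Big(\frac{x-a_Q}{r_i}\Big)\Delta_P(x)\,dx,\qquad Q\in\cQ_i,\quad P\subset Q.
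\]
As $t(Q)=j-i$, this gives \eqref{cancel} for $\mu^Q$ at its level $j-i$. The bounds \eqref{Delta} are invariant under blow-up. Finally, the boxes $D_{P,b}$ shrink to a point, which we take as $V_P$.
\end{proof}

\begin{cor}\label{sets}
Let $\one_S\in\cH$ and $\theta_j(S)=\max_{P\in\cQ_j}r_j^{-n}|S\cap P|$. Then
\[
\big|\mu_{j+1}(S)^{1/2}-\mu_j(S)^{1/2}\big|\lesssim\big(H(\one_S)+\log(2+j)\big)^{1/2}\big(w_j\theta_j(S)\big)^{1/2}.
\]
\end{cor}
\begin{proof}
Let $c_P=\int_S\Delta_P$. By \eqref{Delta},
\[
\sum_P|c_P|^2\leq\max_P|c_P|\sum_P|c_P|\lesssim2^{-b/n}w_j\theta_j(S)\,\mu_{j,b}(S).
\]
Insert this in \eqref{cancel}, use $|\sqrt v-\sqrt u|\leq|v-u|/\sqrt u$, and sum over $b$. If $\mu_{j,b}(S)=0$, the increment vanishes.
\end{proof}

\section{Fourier decay}\label{secFD}
The next proposition contains Theorem \ref{M2}(2).

\begin{prop}\label{decay}
Let $\kappa'=\kappa$ at depth $0$, and $\kappa'=0$ at positive depth. Then
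\[
|\cE_\mu1(\xi)|\lesssim R^{-\alpha/2}(\log R)^{(3-\kappa')/2},\qquad R=|\xi|\geq2.
\]
\end{prop}
\begin{proof}
Let $\chi\in C_c^\infty(\bR^d)$ equal $1$ on $[0,2]^n\times[0,4n]$ and be supported inside a cube of side $16n$. Expanding $\chi(z)e(-\xi\cdot z)$ in a Fourier series on this cube gives
\[
\cE_\mu1(\xi)=(16n)^{-d}\sum_{\zeta\in(16n)^{-1}\bZ^d}\widehat\chi(\xi-\zeta)\,\cE_\mu1(\zeta).
\]
So we may assume that $\xi\in(16n)^{-1}\bZ^d$.

If $\varphi$ ranges over a bounded subset of $C_c^\infty([0,2]^n)$, stationary and non-stationary phase give
\begin{equation}\label{osc}
\Big|\int\varphi(u)e(-y\cdot u-t|u|^2)\,du\Big|\lesssim(1+|t|)^{-n/2}\Big(1+\frac{|y|}{1+|t|}\Big)^{-n}.
\end{equation}
In particular $|\cE_{\mu_0}1(\xi)|\lesssim R^{-n/2}$. Next let $c_P=\int e(-\xi\cdot\Phi)\Delta_P$, and put $y_P=r_j(\xi'+2\xi_da_P)$ and $t=r_j^2\xi_d$. Substituting $x=a_P+r_ju$ and using \eqref{Delta} and \eqref{osc}, we get $\sum_P|c_P|^2\lesssim4^{-b/n}w_j\Sigma_j$, where
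\[
\Sigma_j=(1+|t|)^{-n}\sum_{P\in\cQ_j}w_j\Big(1+\frac{|y_P|}{1+|t|}\Big)^{-2n}.
\]
We claim that
\begin{equation}\label{Sigma}
\Sigma_j\lesssim\min\big\{1,\ (r_jR)^{-\alpha}(1+r_j^2R)^{\alpha-n}\big\}.
\end{equation}
The first bound is trivial. If $|\xi_d|\leq R/(10n)$, then $|y_P|\geq r_jR/2$ for all $P$. Hence $\Sigma_j\lesssim(1+r_jR)^{-n}$, which implies the second bound. Otherwise put $x_0=-\xi'/(2\xi_d)$ and $\rho=(1+r_j^2R)/(r_jR)\geq r_j$. Then $|y_P|/(1+|t|)\approx|a_P-x_0|/\rho$, and Lemma \ref{reg} gives
\[
\Sigma_j\lesssim(1+r_j^2R)^{-n}\int\Big(1+\frac{|x-x_0|}\rho\Big)^{-2n}d\mu(x)\lesssim(1+r_j^2R)^{-n}\rho^\alpha .
\]
This proves \eqref{Sigma}.

Apply \eqref{cancel} to the test functions (a) and sum over $b$. Since $w_j\leq r_j^\alpha(1+j)^{-\kappa'}$,
\[
|\cE_{\mu_{j+1}}1(\xi)-\cE_{\mu_j}1(\xi)|\lesssim\big(\log R+\log(2+j)\big)^{1/2}(1+j)^{-\kappa'/2}r_j^{\alpha/2}\Sigma_j^{1/2}.
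\]
The terms with $r_j\leq1/R$ decay geometrically and sum to $O(R^{-\alpha/2}(\log R)^{(1-\kappa')/2})$. There are $O(\log R)$ terms with $1/R<r_j\leq R^{-1/4}$. They have $j\approx\log R$, and each obeys the same bound. Each of the remaining $O(\log R)$ terms is $O(R^{-\alpha/2-(n-\alpha)/4}(\log R)^{1/2})$. Summing over $j$ completes the proof.
\end{proof}

\section{Approximation by absolutely continuous measures}\label{secApp}
From now on $\norm f_2$ means $\norm f_{L^2(\mu)}$.

\begin{prop}\label{model}
Let $j\geq0$ and let $B\subset\bR^d$ be a ball of radius $R\geq2$. For every $f\in L^2(\mu)$ there is $f'\in L^2(\mu_j)$ such that $\norm{f'}_{L^2(\mu_j)}\lesssim\norm f_2$ and
\[
\sup_B|\cE_\mu f-\cE_{\mu_j}f'|\lesssim w_j^{1/2}(j+\log R)^{3/2}\norm f_2 .
\]
If $f$ is supported in a cell of level at most $j$, then $f'$ can be taken with support in that cell.
\end{prop}

We use the following form of the Hahn--Banach theorem, proved in Section \ref{secAppen}.

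\begin{lem}\label{HB}
Let $U\subset\bR^d$ be open and $\eta>0$. Let $A_1,A_2$ be bounded operators from $L^1(U)$ to Hilbert spaces $X_1,X_2$ such that $\norm{A_1g}\leq\norm{A_2g}+\eta\norm g_{L^1}$ for all $g$. Then for every $f\in X_1$ there is $f'\in X_2$ with $\norm{f'}\leq\norm f$ and $\norm{A_1^*f-A_2^*f'}_{L^\infty(U)}\leq\eta\norm f$.
\end{lem}

For $g\in L^1(\bR^d)$ we write $G(x)=\int g(\xi)e(\xi\cdot\Phi(x))\,d\xi$. The adjoint of the map $g\mapsto G\in L^2(\mu)$ is $\cE_\mu$.

\begin{proof}[Proof of Proposition \ref{model}]
After modulating $f$ and enlarging $R$, we may assume that $B=B(0,R)$, that $R$ is dyadic and that $R\geq1/w_j$. By Lemma \ref{HB}, it is enough to show that
\begin{equation}\label{RIP}
\int|G|^2\,d\mu\lesssim\int|G|^2\,d\mu_j+w_j(\log R)^3
\end{equation}
for every $g$ supported in $B$ with $\norm g_{L^1}=1$.

Fix a dyadic $s\in[1/R,1]$. We have $G(x)=\bE\,e(\theta+\xi\cdot\Phi(x))$, where $\xi$ is a random point with density $|g|$ and $e(\theta)=g(\xi)/|g(\xi)|$. Take $M=\lceil C_0s^{-2}\log R\rceil$ independent samples. By Hoeffding's inequality, at a given point $x$ the empirical mean is within $s/12$ of $G(x)$ except with probability $4R^{-cC_0}$. For $C_0$ large, some sample therefore achieves this at every point of a $c'R^{-2}$-net of $[0,2]^n$, where $c'>0$ is a small constant. Both functions are $O(R)$-Lipschitz, so they differ by at most $s/6$ on $[0,2]^n$. Rounding the samples to the lattice $(C_0R)^{-1}\bZ^{d+1}$ costs at most $s/12$. We obtain a function $\widetilde G$ of the form \eqref{emp} with $|G-\widetilde G|\leq s/4$ on $[0,2]^n$.

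The set $S=\{|\widetilde G|>3s/4\}$ is relatively open in $[0,2]^n$, so $\mu(S)\leq\liminf_l\mu_l(S)$. Summing Corollary \ref{sets} over the levels $l\geq j$, with $\theta_l(S)\lesssim1$, gives
\[
\mu(S)^{1/2}\leq\mu_j(S)^{1/2}+Cw_j^{1/2}s^{-1}\log R.
\]
Since $\{|G|>s\}\subset S\subset\{|G|>s/2\}$, it follows that
\[
s^2\mu\{|G|>s\}\lesssim s^2\mu_j\{|G|>s/2\}+w_j(\log R)^2 .
\]
Now sum over the $O(\log R)$ values of $s$. The set $\{|G|\leq1/R\}$ contributes at most $R^{-2}\leq w_j$ to the left side of \eqref{RIP}, and \eqref{RIP} follows.

If $f$ is supported in $Q\in\cQ_J$ with $J\leq j$, apply what we have proved to $\mu^Q$ at level $j-J$, and use \eqref{rescale} and $w_Jw_{j-J}=w_j$.
\end{proof}

To pass from balls to $\bR^d$ we use the Fourier decay. The next lemma takes the place of Tao's $\epsilon$-removal lemma \cite{Ta99}.

\begin{lem}\label{local}
Let $f\in L^2(\mu)$ be supported in $\tau\in\cQ_J$, and tile $\bR^d$ by lattice cubes $B$ of side $R\geq1$. There are functions $f_B\in L^2(\mu)$ supported in $\tau$ such that
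\[
\sum_B\norm{f_B}_2^2\lesssim\norm f_2^2,\qquad\sup_{3B}|\cE_\mu f-\cE_\mu f_B|\lesssim_JR^{-\alpha/6}\norm f_2 .
\]
\end{lem}
\begin{proof}
By Proposition \ref{decay} and \eqref{rescale}, $|\cE_\mu\one_\tau(\xi)|\lesssim_J|\xi|^{-\alpha/3}$. Divide the cubes into $4^d$ classes so that the cubes $3B$ within a class are $R$-separated. Fix a class, and let $g=\sum_Bg_B$ with $g_B$ supported in $3B$. Expanding the square,
\[
\int_\tau\Big|\sum_BG_B\Big|^2d\mu\leq\sum_B\int_\tau|G_B|^2d\mu+C_JR^{-\alpha/3}\norm g_{L^1}^2 .
\]
Apply Lemma \ref{HB} with $X_1=L^2(\mu|_\tau)$, $X_2=\bigoplus_BL^2(\mu|_\tau)$ and $A_2g=(G_B)_B$.
\end{proof}

For $j\geq1$ let $\lambda_j=C_1w_j^{1/2}j^{3/2}$, where $C_1$ is a large constant with $\lambda_1\geq1$.

\begin{cor}\label{global}
Let $\norm f_2\leq1$, with $f$ supported in a cell $\tau$ of level $0$ or $1$. Let $j\geq1$, and tile $\bR^d$ by lattice cubes $B$ of side $r_j^{-4}$. There are functions $g_B\in L^2(\bR^n)$ supported in $\tau$ such that
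\[
\sum_B\norm{g_B}_{L^2(\bR^n)}^2\lesssim w_jr_j^{-n},\qquad\sup_B|\cE_\mu f-\cE g_B|\leq\lambda_j,
\]
where $\cE$ is the extension operator for Lebesgue measure on $\bR^n$.
\end{cor}
\begin{proof}
Apply Lemma \ref{local}. The error is $O(r_j^{2\alpha/3})$, which is $O(w_j^{1/2})$ by \eqref{weights}. Then apply Proposition \ref{model} to each $f_B$, noting that $\log(1/r_j)\approx j$. Put $g_B=f_B'\mu_j$ and recall that $\norm{\mu_j}_\infty\lesssim w_jr_j^{-n}$.
\end{proof}

We record two elementary facts. Since $\lambda_{j+1}\approx\lambda_j\to0$ and $\lambda_1\geq1$, every function $0\leq u\leq1$ satisfies
\begin{equation}\label{layer}
\int u^p\lesssim\sum_{j\geq1}\lambda_j^p\,|\{u>2\lambda_j\}|.
\end{equation}
Also, by \eqref{weights},
\begin{equation}\label{lambda}
\lambda_j\lesssim r_j^{\alpha/2}j^{3/2},\qquad\text{and}\qquad\lambda_j\lesssim r_j^{\alpha/2}(1+i)^{3/2}\quad\text{at depth $i$ if }\kappa=4 .
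\end{equation}

\begin{prop}\label{flat}
We have $\norm{\widehat{fd\mu}}_{L^s(\bR^n)}\lesssim\norm f_2$ for $s>2n/\alpha$. If $\kappa=4$ and the depth is $0$, this also holds for $s=2n/\alpha$.
\end{prop}
\begin{proof}
Let $\norm f_2=1$, and restrict Corollary \ref{global} to the hyperplane $\xi_d=0$. By the Chebyshev inequality and Plancherel's theorem,
\[
|\{\xi'\in\bR^n:|\widehat{fd\mu}(\xi')|>2\lambda_j\}|\leq\lambda_j^{-2}\sum_B\norm{g_B}_{L^2}^2\lesssim r_j^{-n}j^{-3}.
\]
In both cases, $\sum_j\lambda_j^sr_j^{-n}j^{-3}\lesssim1$ by \eqref{lambda}. Now use \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M3}]
Take $\kappa=4$ and depth $0$. Since $\widehat\mu(\xi')=\cE_\mu1(\xi',0)$, the theorem follows from Lemma \ref{reg} and Propositions \ref{decay} and \ref{flat}.
\end{proof}

\section{From bilinear to linear restriction estimates}\label{secBil}
Let $g_1,g_2$ be supported in $[0,2]^n$, with supports at distance at least $1/(2T)$. Tao's bilinear theorem \cite{Ta03} states that, for $p_0>2(d+2)/d$,
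\begin{equation}\label{Tao}
\norm{\cE g_1\,\cE g_2}_{L^{p_0/2}(\bR^d)}\lesssim\norm{g_1}_{L^2}\norm{g_2}_{L^2}.
\end{equation}
When $d=2$, this holds with $p_0=4$ by Plancherel's theorem and the change of variables $(x,y)\mapsto(x+y,x^2+y^2)$.

For a cell $Q$, let $\Br_Qf(\xi)$ be the second largest of the numbers $|\cE_\mu f_\tau(\xi)|$, where $\tau$ runs over the children of $Q$. When $Q$ is the cell of level $0$, we write $\Br^\mu f$.

\begin{prop}\label{bil}
We have $\norm{\Br^\mu f}_{L^p(\bR^d)}\lesssim\norm f_2$ for $p>p_*$. If $d=2$, $\kappa=4$ and $\mu$ has depth $i$, then
\[
\norm{\Br^\mu f}_{L^{4/\alpha}(\bR^2)}\lesssim(1+i)^{3/2}\norm f_2 .
\]
\end{prop}
\begin{proof}
Let $\norm f_2=1$. It suffices to bound $u=\min(|\cE_\mu f_{\tau_1}|,|\cE_\mu f_{\tau_2}|)$ for two distinct cells $\tau_1,\tau_2$ of level $1$. Apply Corollary \ref{global} to $f_{\tau_1}$ and $f_{\tau_2}$, obtaining $g_{1,B}$ and $g_{2,B}$. On $B\cap\{u>2\lambda_j\}$ we have $|\cE g_{1,B}\,\cE g_{2,B}|>\lambda_j^2$. As $p_0\geq2$, \eqref{Tao} gives
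\[
|\{u>2\lambda_j\}|\lesssim\lambda_j^{-p_0}\sum_B\big(\norm{g_{1,B}}_{L^2}\norm{g_{2,B}}_{L^2}\big)^{p_0/2}\lesssim r_j^{-np_0/2}j^{-3p_0/2}.
\]
If $p>p_*$, we can choose $p_0$ with $np_0<\alpha p$. Then \eqref{layer} and the first bound in \eqref{lambda} give $\int u^p\lesssim1$. In the second case take $p_0=4$ and $p=4/\alpha$. The second bound in \eqref{lambda} gives $\int u^p\lesssim(1+i)^{3p/2}\sum_jj^{-6}$.
\end{proof}

\begin{lem}\label{tele}
For $1\leq p<\infty$ and $f\in L^1(\mu)$,
\[
\norm{\cE_\mu f}_{L^p}\leq T^n\sum_{j\geq0}w_jr_j^{-(d+1)/p}\Big(\sum_{Q\in\cQ_j}\big\|\Br^{\mu^Q}f^Q\big\|_{L^p}^p\Big)^{1/p}.
\]
\end{lem}
\begin{proof}
Fix $\xi$. Let $Q_0$ be the cell of level $0$, and let $Q_{j+1}$ be a child $\tau$ of $Q_j$ that maximizes $|\cE_\mu f_\tau(\xi)|$. Then
\[
|\cE_\mu f_{Q_j}(\xi)|\leq|\cE_\mu f_{Q_{j+1}}(\xi)|+T^n\Br_{Q_j}f(\xi),
\]
and $\cE_\mu f_{Q_j}(\xi)\to0$ because $\mu(Q_j)\to0$. Hence $|\cE_\mu f|\leq T^n\sum_j\max_{Q\in\cQ_j}\Br_Qf$. Take $L^p$ norms and use \eqref{rescale}.
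\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
Take $d=2$, $\kappa=4$ and depth $0$. Parts (1)--(3) follow from Lemma \ref{reg} and Proposition \ref{decay}. The necessity in (4) is Theorem \ref{M4}(1).

Let $p=4/\alpha$. For $Q\in\cQ_j$ we have $\norm{f^Q}_{L^2(\mu^Q)}\leq w_j^{-1/4}\norm{f_Q}_{L^4(\mu)}$. Since $p\geq4$, Lemma \ref{tele} and Proposition \ref{bil} give
\[
\norm{\cE_\mu f}_{L^p}\lesssim\sum_{j\geq0}\Big(\frac{w_j}{r_j^\alpha}\Big)^{3/4}(1+j)^{3/2}\norm f_{L^4(\mu)}=\sum_{j\geq0}(1+j)^{-3/2}\norm f_{L^4(\mu)}.
\]
Interpolation with the trivial $L^1\to L^\infty$ bound gives \eqref{ext} on the segment $p=3q'/\alpha$, $1\leq q\leq4$. The rest of the range follows from H\"older's inequality.
\end{proof}

When $\kappa=0$ there is no gain in $j$, and we sum the scales differently. For $p>2d/\alpha$, define $q(p)$ by $q(p)'=\alpha p/(d+1)$. Note that $q(p)<2d/(d-1)<p$.

\begin{prop}\label{line}
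Let $2d/\alpha<p<\infty$ and $1\leq s<q(p)$. Suppose that, uniformly over all blow-ups and all Borel sets $\Omega$,
\begin{equation}\label{restr}
\norm{\Br^\mu f}_{L^p}\lesssim\mu(\Omega)^{1/s}\qquad\text{whenever }|f|\leq\one_\Omega .
\end{equation}
Then $\cE_\mu$ maps $L^{q(\tilde p)}(\mu)$ to $L^{\tilde p}(\bR^d)$ for every $\tilde p>p$.
\end{prop}
\begin{proof}
Let $q=q(p)$, $|f|\leq\one_\Omega$ and $\omega=\mu(\Omega)>0$. By \eqref{weights}, $w_jr_j^{-(d+1)/p}\leq w_j^{1/q}$. Thus Lemma \ref{tele} and \eqref{restr} give
\begin{align*}
\norm{\cE_\mu f}_{L^p}&\lesssim\sum_jw_j^{1/q-1/s}\Big(\sum_{Q\in\cQ_j}\mu(\Omega\cap Q)^{p/s}\Big)^{1/p}
\leq\sum_jw_j^{1/q-1/s}\,\omega^{1/p}\min(\omega,w_j)^{1/s-1/p}\\
&=\omega^{1/q}\Big(\sum_{w_j\geq\omega}(\omega/w_j)^{1/s-1/q}+\sum_{w_j<\omega}(w_j/\omega)^{1/q-1/p}\Big)\lesssim\omega^{1/q},
\end{align*}
because $s<q<p$. So $\cE_\mu$ is of restricted type $(q,p)$. It is also of type $(1,\infty)$. The Marcinkiewicz interpolation theorem \cite[Chapter V]{SW} gives the strong estimates in between, since $q(\tilde p)\leq\tilde p$.
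\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}(3)]
We have $2d/\alpha\leq p_*<2(d+1)/\alpha$. For $p_*<p<2(d+1)/\alpha$ we have $q(p)>2$, and \eqref{restr} holds with $s=2$ by Proposition \ref{bil}. Letting $p$ decrease to $p_*$ in Proposition \ref{line}, we get \eqref{ext} for all $p>p_*$ with $q=q(p)$. Larger $q$ follow from H\"older's inequality.
\end{proof}

\section{Multilinear restriction estimates}\label{secMul}
In this section $p_c=2d/\alpha$ and $k=\lceil d/(d-\alpha)\rceil$. Then
\begin{equation}\label{kprop}
2\leq k\leq d,\qquad p_c\geq\frac{2k}{k-1},\qquad(k-2)p_c<2(k-1).
\end{equation}
Let $v(x)=(-2x,1)\in\bR^d$. We call $\tau_1,\dots,\tau_k\in\cQ_J$ \emph{transversal} if $|v(x_1)\wedge\dots\wedge v(x_k)|\geq r_J^k$ for all $x_i\in\tau_i$.

\subsection{The $k$-linear estimate}
We use the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT} in its endpoint form, due to Guth \cite{Gu10} and, for $k\leq d$, to Carbery and Valdimarsson \cite{CV}. For $1\leq i\leq k$, let $W_i$ be a nonnegative linear combination of indicators of infinite tubes of radius $\rho$ in $\bR^d$, with coefficients summing to at most $1$. Suppose that any $k$ unit directions, one from each family, have wedge product of norm at least $\vartheta>0$. Then
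\begin{equation}\label{Kakeya}
\int_{\bR^d}\prod_{i=1}^kW_i^{1/(k-1)}\lesssim_\vartheta\rho^d .
\end{equation}

\begin{prop}\label{klin}
Let $\tau_1,\dots,\tau_k\in\cQ_J$ be transversal, and let $f_i$ be supported in $\tau_i$. For every ball $B$ of radius $R\geq1$ and every $\epsilon>0$,
\[
\Big\|\prod_{i=1}^k|\cE_\mu f_i|^{1/k}\Big\|_{L^{p_c}(B)}\lesssim_{J,\epsilon}R^\epsilon\prod_{i=1}^k\norm{f_i}_2^{1/k}.
\]
\end{prop}
\begin{proof}
Write $p=p_c$. Let $\cM(R)$ be the best constant in this inequality, without the factor $R^\epsilon$, for the given $J$. It is finite and nondecreasing. Fix $0<\epsilon<1/4$. In this proof constants may depend on $J$ and $\epsilon$. We will show that, for large $R$,
\begin{equation}\label{recur}
\cM(R)\leq C\cM(R^{1-\epsilon})+CR^{d\epsilon}.
\end{equation}
By induction this gives $\cM(R)\lesssim R^{d\epsilon}$, which suffices.

We may assume that $B$ is centered at $0$ and $\norm{f_i}_2=1$. Let $j$ be the largest level with $1/r_j\leq R^{1-\epsilon}$, and write $r=r_j$. For large $R$ we have $j\geq J$ and $R\leq r^{-2}$. Let $F_i=\cE_\mu f_i$, and let $F_i'=\cE_{\mu_j}f_i'$ be given by Proposition \ref{model}. Then $|F_i-F_i'|\leq\eta$ on $B$ with $\eta\lesssim R^{-\alpha/2+d\epsilon}$, so
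\begin{equation}\label{split}
\prod_i|F_i|\leq\prod_i|F_i'|+k\eta\Big(\eta+\sum_i|F_i|\Big)^{k-1}\qquad\text{on }B.
\end{equation}

\emph{The error term.} Let $s=p(k-1)/k$. By \eqref{kprop}, $2\leq s\leq2n/\alpha$. Apply Proposition \ref{flat} on each hyperplane $\xi_d=\text{const}$, with an exponent slightly larger than $2n/\alpha$. H\"older's inequality then gives $\norm{F_i}_{L^s(B)}\lesssim R^{d/s-\alpha/2+\epsilon}$. So the $k$-th root of the last term in \eqref{split} has $L^p(B)$ norm
\[
\lesssim\eta^{1/k}\Big\|\eta+\sum_i|F_i|\Big\|_{L^s(B)}^{(k-1)/k}\lesssim R^{d/p-\alpha/2+d\epsilon}=R^{d\epsilon}.
\]

\emph{Wave packets.} Write $F_i'(\xi)=\sum_Pe(-\xi\cdot\Phi(a_P))G_P(\xi)$, where $P$ runs over the cells of level $j$ in $\tau_i$ and
\[
G_P(\xi)=\int_Pf_i'(x)\,e\big(-\xi\cdot(\Phi(x)-\Phi(a_P))\big)\,d\mu_j(x).
\]
Fix $\chi\in C_c^\infty((-1,3)^n)$ equal to $1$ on $[0,2]^n$, and expand
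\[
r^n(f_i'\mu_j\one_P)(a_P+ru)=\chi(u)\sum_{m\in\bZ^n}b_{P,m}\,e(m\cdot u/4).
\]
By Parseval's identity and $\norm{\mu_j}_\infty\lesssim w_jr^{-n}$, we have $\sum_{P,m}|b_{P,m}|^2\lesssim w_j$. Integration by parts in $u$ and the Cauchy--Schwarz inequality show that, for $|\xi|\leq2r^{-2}$,
\begin{equation}\label{packet}
|\partial^\beta G_P(\xi)|^2\lesssim_\beta r^{2|\beta|}W_P(\xi),\qquad W_P(\xi):=\sum_m\frac{|b_{P,m}|^2}{(1+|r(\xi'+2\xi_da_P)-m/4|)^{n+1}}.
\end{equation}
Put $W_i=w_j^{-1}\sum_{P\subset\tau_i}W_P$. The functions $W_P$ and $W_i$ change by at most a constant factor on balls of radius $1/r$. Moreover, $W_i$ is dominated by a combination of indicators of tubes of radius $O(1/r)$ in the directions $v(a_P)$, with coefficients summing to $O(1)$. In particular $W_i\lesssim1$.

\emph{Return to $\mu$.} Cover $B$ by lattice cubes $B'$ of side $c/r$, with $c>0$ small. Fix one of them, with center $\xi_0$, and let
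\[
\gamma_P(\xi)=w_j^{-1}\int_Pe\big(-(\xi-\xi_0)\cdot(\Phi(x)-\Phi(a_P))\big)\,d\mu(x).
\]
On $2B'$ we have $|\gamma_P|\geq1/2$ and $|\partial^\beta\gamma_P|\lesssim_\beta r^{|\beta|}$. Multiply $G_P/\gamma_P$ by a smooth cutoff that equals $1$ on $B'$ and is supported in $2B'$, and expand the product in a Fourier series. By \eqref{packet}, on $B'$,
\[
G_P(\xi)=\gamma_P(\xi)\sum_{l\in\bZ^d}c_{P,l}\,e\Big(\frac{rl\cdot\xi}{2c}\Big),\qquad|c_{P,l}|\lesssim_N(1+|l|)^{-N}W_P(\xi_0)^{1/2}.
\]
The function $e(-\xi\cdot\Phi(a_P))\gamma_P(\xi)$ is $\cE_\mu$ applied to a function of modulus $w_j^{-1}\one_P$. Therefore $|F_i'|\leq\sum_l|\cE_\mu g_{i,l}|$ on $B'$, where $g_{i,l}$ is supported in $\tau_i$ and
\[
\norm{g_{i,l}}_2^2=w_j^{-1}\sum_P|c_{P,l}|^2\lesssim_N(1+|l|)^{-2N}W_i(\xi_0).
\]
Take $N>kd$. The subadditivity of $t\mapsto t^{1/k}$ and the definition of $\cM$ give
\[
\Big\|\prod_i|F_i'|^{1/k}\Big\|_{L^p(B')}\lesssim\cM(1/r)\prod_iW_i(\xi_0)^{1/(2k)}.
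\]
Finally, sum the $p$-th powers over $B'$. Since $p/(2k)\geq1/(k-1)$ and $W_i\lesssim1$, \eqref{Kakeya} yields
\[
\Big\|\prod_i|F_i'|^{1/k}\Big\|_{L^p(B)}^p\lesssim\cM(1/r)^p\,r^d\int\prod_iW_i^{1/(k-1)}\lesssim\cM(1/r)^p .
\]
Together with the bound for the error term, this proves \eqref{recur}.
\end{proof}

\begin{cor}\label{broad}
Let $A\geq1$ and $F^*(\xi)=\sup_{|\zeta|\leq A}|F(\xi+\zeta)|$. Under the hypotheses of Proposition \ref{klin}, for every $p>p_c$,
\[
\Big\|\min_i(\cE_\mu f_i)^*\Big\|_{L^p(\bR^d)}\lesssim_{J,A}\max_i\norm{f_i}_2 .
\]
\end{cor}
\begin{proof}
Taylor expansion gives $(\cE_\mu f)^*\leq\sum_\beta(2\pi A)^{|\beta|}(\beta!)^{-1}|\cE_\mu(\Phi^\beta f)|$. Since $\sum_\beta(C^{|\beta|}/\beta!)^{1/k}<\infty$ for every $C$, Proposition \ref{klin} remains true with $(\cE_\mu f_i)^*$ in place of $|\cE_\mu f_i|$.

Let $\norm{f_i}_2\leq1$ and $0<\lambda<1$. Apply Lemma \ref{local} with $R=C_{J,A}\lambda^{-6/\alpha}\geq A$, so that $(\cE_\mu f_i)^*\leq(\cE_\mu f_{i,B})^*+\lambda/2$ on each cube $B$. Then
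\[
\big|\{\min_i(\cE_\mu f_i)^*>\lambda\}\big|\lesssim_{J,A,\epsilon}\lambda^{-p_c}R^\epsilon\sum_B\prod_i\norm{f_{i,B}}_2^{p_c/k}\lesssim\lambda^{-p_c}R^\epsilon,
\]
because $p_c\geq2$. Take $\epsilon$ small and integrate in $\lambda$.
\end{proof}

\subsection{From the $k$-linear estimate to linear estimates}
Put $\gamma=\max(0,\alpha+k-1-d)$.

\begin{prop}\label{linear}
Suppose that $2\leq q\leq p$, that $p_c<p<\infty$, that $(k-2)p\leq2k$, and that
\begin{equation}\label{BGcond}
\frac{d+1}p+\gamma\Big(\frac12-\frac1q\Big)<\frac\alpha{q'}.
\end{equation}
Then $\norm{\cE_\mu f}_{L^p(\bR^d)}\lesssim\norm f_{L^q(\mu)}$, uniformly over all blow-ups.
\end{prop}

We first describe the families of cells that contain no transversal $k$-tuple.

\begin{lem}\label{narrow}
Let $J\geq1$, and suppose that $\cS\subset\cQ_J$ does not contain $k$ transversal cells. Then the cells of $\cS$ lie within $O(r_J)$ of an affine $(k-2)$-plane, and $\#\cS\lesssim J^7r_J^{-\gamma}$.
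\end{lem}
\begin{proof}
We may assume that $J$ is large and that $\cS$ is nonempty. Let $D_0=1$, and let $D_l$ be the maximum of $|v(a_{\tau_1})\wedge\dots\wedge v(a_{\tau_l})|$ over $\tau_1,\dots,\tau_l\in\cS$. Let $C_2$ be a large constant, and suppose that $D_l\geq C_2r_JD_{l-1}$ for all $1\leq l\leq k$. Moving the points of a maximizing $k$-tuple within their cells changes the wedge product by at most
\[
\sum_{l=1}^k\binom kl(Cr_J)^lD_{k-l}\leq\big((1+C/C_2)^k-1\big)D_k\leq D_k/2 .
\]
As $D_k/2\geq r_J^k$, this tuple is transversal, which is a contradiction.

So there is a first $l\leq k$ with $D_l<C_2r_JD_{l-1}$, and $l\geq2$ since $D_1\geq1$. Every $v(a_\tau)$, $\tau\in\cS$, is then within $C_2r_J$ of the span of a maximizing $(l-1)$-tuple. After adding a multiple $O(r_J)$ of one of the spanning vectors, we may assume that the nearby vector has last coordinate $1$. Such vectors of the span are the $v(x)$ with $x$ in an affine $(l-2)$-plane. This proves the first assertion.

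Let $m=k-2$. The cells of $\cS$ lie in a set $S$ of type (c) with $\delta\approx r_J$. For $j\leq J$ we have
\[
w_j\theta_j(S)\lesssim r_j^\alpha(r_J/r_j)^{n-m}\leq r_J^{\alpha-\gamma},
\]
and in particular $\mu_0(S)\lesssim r_J^{\alpha-\gamma}$. Summing Corollary \ref{sets} over $j<J$ gives $w_J\,\#\cS\leq\mu_J(S)\lesssim J^3r_J^{\alpha-\gamma}$. Now use \eqref{weights}.
\end{proof}

For such families we use the decoupling theorem of Bourgain and Demeter \cite{BD}, in the following form (see also \cite[Section 9]{Gu18}). Let $K=1/r_J$, and let the cells of $\cS\subset\cQ_J$ lie within $O(1/K)$ of a $(k-2)$-plane. If $\widehat{u_\tau}$ is supported within $O(K^{-2})$ of $-\Phi(\tau)$, then for $p\geq2$ with $(k-2)p\leq2k$,
\begin{equation}\label{dec}
\Big\|\sum_{\tau\in\cS}u_\tau\Big\|_{L^p(\bR^d)}\lesssim_\epsilon K^\epsilon\Big(\sum_{\tau\in\cS}\norm{u_\tau}_{L^p(\bR^d)}^2\Big)^{1/2}.
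\end{equation}
Indeed, after a Galilean transformation and a rotation, the plane is $\bR^{k-2}\times\{0\}$. One then applies \cite[Theorem 1.1]{BD} for the paraboloid in $\bR^{k-1}$, with the other variables fixed, and integrates by Minkowski's inequality. For $k=2$ the sum has $O(1)$ terms.

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\cL(R)<\infty$ be the best constant in $\norm{\cE_\mu f}_{L^p(B_R)}\leq\cL(R)\norm f_{L^q(\mu)}$, over all blow-ups and all balls $B_R$ of radius $R$. Let $J$ be large and $K=1/r_J$, so that $(4T)^J\leq K\leq T^{nJ/\alpha}$. Let $R\geq T^{2nJ/\alpha}$. Write $F=\cE_\mu f$, and $F_\tau=\cE_\mu f_\tau$ for $\tau\in\cQ_J$.

Cover $B_R$ by lattice cubes $B$ of side $K^2$ that meet it. Let $\cS(B)$ be the set of $\tau\in\cQ_J$ with $\norm{F_\tau}_{L^p(B)}\geq\frac12w_J\norm F_{L^p(B)}$. Since $\#\cQ_J=1/w_J$,
\[
\norm F_{L^p(B)}\leq2\Big\|\sum_{\tau\in\cS(B)}F_\tau\Big\|_{L^p(B)}.
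\]
If $\cS(B)$ contains transversal cells $\tau_1,\dots,\tau_k$, then $\norm F_{L^p(B)}\lesssim_J\|\min_iF_{\tau_i}^*\|_{L^p(B)}$, where $A=\sqrt d\,T^{2nJ/\alpha}$. By Corollary \ref{broad}, the $L^p$ norm of $F$ on the union of these cubes is at most $C_J\norm f_{L^q(\mu)}$.

For the other cubes, let $\psi$ be a Schwartz function with $|\psi|\geq1$ on the unit cube and with $\widehat\psi$ supported in the unit ball. Let $\psi_B$ be its rescaling to $B$. Lemma \ref{narrow}, \eqref{dec} and H\"older's inequality give
\[
\norm F_{L^p(B)}\lesssim_\epsilon K^{\gamma(1/2-1/q)+\epsilon}\Big(\sum_{\tau\in\cQ_J}\norm{\psi_BF_\tau}_{L^p}^q\Big)^{1/q}.
\]
We sum the $p$-th powers over $B$, using Minkowski's inequality and $p\geq q$. The weight $\sum_B|\psi_B|^p$ is bounded and decays rapidly away from $B_R$ at scale $R$. Also, for large $J$, $L_\tau$ maps every ball of radius $R$ into a ball of radius $R$. So \eqref{rescale} and $w_J\leq K^{-\alpha}$ give
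\[
\Big(\sum_B\norm{\psi_BF_\tau}_{L^p}^p\Big)^{1/p}\lesssim K^{(d+1)/p-\alpha/q'}\cL(R)\norm{f_\tau}_{L^q(\mu)}.
\]
By \eqref{BGcond}, the total power of $K$ is negative for small $\epsilon$. Choosing $J$ large, we obtain $\cL(R)\leq\frac12\cL(R)+C_J$. Thus $\cL(R)\leq2C_J$ for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}(4) and (5)]
In case (4) we have $\gamma=0$. Fix $p_1$ with $p_*<p_1<2(d+1)/\alpha$, and let $p_c<p<p_1$. Choose $p_0$ slightly larger than $p_c$, and $s_0$ slightly larger than $q(p_0)$. By \eqref{kprop}, Proposition \ref{linear} applies to the pair $(s_0,p_0)$. Together with Proposition \ref{bil}, it gives, for $|f|\leq\one_\Omega$,
\[
\norm{\Br^\mu f}_{L^{p_0}}\lesssim\mu(\Omega)^{1/s_0},\qquad\norm{\Br^\mu f}_{L^{p_1}}\lesssim\mu(\Omega)^{1/2}.
\]
By H\"older's inequality, \eqref{restr} holds with
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1s=\frac{1-\theta}{s_0}+\frac\theta2 .
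\]
The quantity $D(s,p)=(d+1)/p-\alpha/s'$ is affine in $(1/s,1/p)$, and $D(2,p_1)>0$. We can make $D(s_0,p_0)$ as close to $0$ as we like, while $\theta$ stays bounded below. So we can arrange that $D(s,p)>0$, that is, $s<q(p)$. Proposition \ref{line} now applies, and (4) follows on letting $p$ decrease to $p_c$.

For (5), by interpolation with $L^\infty\to L^\infty$, it suffices to verify \eqref{BGcond} for $q=p$ slightly larger than $p_c$. If $\gamma=0$, it reads $d+1+\alpha<\alpha p$, which is true because $\alpha<d-1$. If $\gamma>0$, put $h=d+1-k$, so that $\gamma=\alpha-h$. Then \eqref{BGcond} reads $2(d+1+h)<p(\alpha+h)$. This holds for all $p>p_c$ provided that $(h+1)(d-\alpha)\geq d$, and indeed $h+1\geq k\geq d/(d-\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{M4}}\label{secSharp}
In this section $\mu$ is the projection to $\bR^n$ of the given measure $\nu$. We use a standard fact. For a finite positive measure $m$ on $\bR^D$ and $R>0$,
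\begin{equation}\label{Fejer}
(m\times m)\{(x,y):|x-y|\leq1/R\}\lesssim R^{-D}\int_{|\xi|\leq R}|\widehat m(\xi)|^2\,d\xi .
\end{equation}
It follows by integrating $\psi(R(x-y))$, where $\psi\geq\one_{B(0,1)}$ is a Schwartz function with $\widehat\psi$ supported in $B(0,1)$.

\begin{proof}
(1) We may assume that $p<\infty$. Let $f=\one_{B(y,r)}$ with $y\in\supp\mu$. Then $|\cE_\mu f|\gtrsim\mu(B(y,r))$ when $|\xi'+2\xi_dy|\leq c/r$ and $|\xi_d|\leq c/r^2$. So \eqref{ext} gives $\mu(B(y,r))^{1/q'}\lesssim r^{(d+1)/p}$. This excludes $q=1$, and the mass distribution principle gives $\alpha\geq(d+1)q'/p$.

Taking $f=1$ gives $\widehat\nu\in L^p$, and $p>2$ because $\nu$ is singular. By H\"older's inequality, the energy $\int|\widehat\nu(\xi)|^2|\xi|^{s-d}d\xi$ is finite for $0<s<2d/p$. Hence $\alpha\geq2d/p$; see \cite{Ma}.

(2) By \eqref{Fejer} and regularity, $\int_{|\xi|\leq R}|\widehat\nu|^2\gtrsim R^{d-\alpha}$ for $R\geq1$. On the other hand, for any $A\geq1$, H\"older's inequality gives
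\[
\int_{|\xi|\leq R}|\widehat\nu|^2\lesssim A^d+R^{d-\alpha}\norm{\widehat\nu}_{L^{2d/\alpha}(\{|\xi|\geq A\})}^2 .
\]
Letting $R\to\infty$ and then $A\to\infty$, we see that $\widehat\nu\notin L^{2d/\alpha}$.

(3) Fix $y\in\supp\mu$, and let $m$ be the image of $\mu$ under $x\mapsto|x-y|^2$. Then $|\widehat m(t)|=|\widehat\nu(-2ty,t)|$. Suppose that $|x-y|\geq R^{-1/2}$ and $|x'-x|\leq1/(3R|x-y|)$. Then $|x'-x|\leq|x-y|$, and so
\[
\big||x'-y|^2-|x-y|^2\big|\leq3|x'-x|\,|x-y|\leq1/R.
\]
By \eqref{Fejer} and regularity, for large $R$,
\[
\frac1R\int_{-R}^R|\widehat\nu(-2ty,t)|^2\,dt\gtrsim R^{-\alpha}\int_{|x-y|\geq R^{-1/2}}|x-y|^{-\alpha}\,d\mu(x)\gtrsim R^{-\alpha}\log R .
\]
If $|\widehat\nu(\xi)|^2=o(|\xi|^{-\alpha}\log|\xi|)$, then the left side is $o(R^{-\alpha}\log R)$, because $\alpha<1$. This is a contradiction.
\end{proof}

\begin{remark}\label{conj}
Suppose that some probability measure $\nu$ on $\bP^{d-1}$ satisfies \eqref{ext} with $q=\infty$. For a bounded Borel function $g$ supported in $[0,1]^n$,
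\[
|\cE g(\xi)|\leq\int_{[-1,1]^n}\big|\cE_\mu\big(g(\cdot+y)\big)(\xi'+2\xi_dy,\xi_d)\big|\,dy .
\]
By Minkowski's inequality, surface measure satisfies the same estimate. Hence the conclusion of Theorem \ref{M2}(4) or (5), for $\alpha$ arbitrarily close to $d-1$, would give the $L^\infty\to L^p$ restriction conjecture for all $p>2d/(d-1)$. A proof of that conjecture for $d=3$ has been announced in \cite{OA}. We do not use it, and we do not know how to deduce the fractal statement from it.
\end{remark}

\section{Appendix}\label{secAppen}
\begin{proof}[Proof of Lemma \ref{signs}]
Let $\eta_t=(t+2)^{-2}$ and $\Gamma_t=\prod_{l=0}^t(1-\eta_l)^{-1}\leq2$, with $\Gamma_{-1}=1$. By induction on $t=t(Q)$, we construct a probability distribution $\pi_Q$ on the sign vectors indexed by the leaves below $Q$, with three properties:
\begin{itemize}
\item it is invariant under $\sigma\mapsto-\sigma$;
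\item it is supported on vectors that satisfy the required inequalities for $Q$ and all its descendants;
\item $\bE\exp(c\cdot\sigma)\leq\exp(\Gamma_t|c|^2/2)$ for every real vector $c$.
\end{itemize}
The lemma follows by taking any vector in the support of the distribution at the root.

Let $\pi$ be the product of the distributions of the children of $Q$, or the uniform distribution on $\{\pm1\}$ if $Q$ is a leaf. It is symmetric, and it has the third property with $\Gamma_{t-1}$. Hence $\pi\{|c\cdot\sigma|>u|c|\}\leq2\exp(-u^2/4)$. Take $c=c^{Q,h}$ and $u^2=4(H(h)+\log(2/\eta_t))$, and sum over $h$. We find that the event $\Omega$ on which all the inequalities for $Q$ hold has probability at least $1-\eta_t$.

Let $\pi_Q$ be $\pi$ conditioned on $\Omega$. The event is symmetric, so the first two properties hold. By symmetry and $\cosh\geq1$,
\begin{align*}
\bE_{\pi_Q}\exp(c\cdot\sigma)=\bE_{\pi_Q}\cosh(c\cdot\sigma)&\leq1+\frac{\bE_\pi\cosh(c\cdot\sigma)-1}{1-\eta_t}\\
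&\leq1+\frac{\exp(\Gamma_{t-1}|c|^2/2)-1}{1-\eta_t}\leq\exp(\Gamma_t|c|^2/2).
\end{align*}
The last step is Bernoulli's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{HB}]
Give $X_2\oplus L^1(U)$ the norm $\norm{(u,g)}=\norm u+\eta\norm g_{L^1}$. On the subspace of pairs $(A_2g,g)$, the functional $(A_2g,g)\mapsto\langle A_1g,f\rangle$ has norm at most $\norm f$. Extend it to the whole space with the same norm. The extension is represented by $f'\in X_2$ and $\varphi\in L^\infty(U)$ with $\norm{f'}\leq\norm f$ and $\norm\varphi_\infty\leq\eta\norm f$. Thus $\langle A_1g,f\rangle=\langle A_2g,f'\rangle+\int g\overline\varphi$ for all $g$, which means that $A_1^*f-A_2^*f'=\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.-G. Bak and A. Seeger. Extensions of the Stein--Tomas theorem. \emph{Math. Res. Lett.}, 18(4):767--781, 2011.

\bibitem{BCT} J. Bennett, A. Carbery, and T. Tao. On the multilinear restriction and Kakeya conjectures. \emph{Acta Math.}, 196:261--302, 2006.

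\bibitem{Bl} C. Bluhm. Random recursive construction of Salem sets. \emph{Ark. Mat.}, 34:51--63, 1996.

\bibitem{Bo} J. Bourgain. Bounded orthogonal systems and the $\Lambda(p)$-set problem. \emph{Acta Math.}, 162:227--245, 1989.

\bibitem{BD} J. Bourgain and C. Demeter. The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math. (2)}, 182:351--389, 2015.

\bibitem{BG} J. Bourgain and L. Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{Geom. Funct. Anal.}, 21:1239--1295, 2011.

\bibitem{CP} T.-T. Cao and M.-Q. Pham. Weak $L^p$ integrability of functions with Fourier support in fractal subsets of finite-type manifolds. arXiv:2611.39289.

\bibitem{CV} A. Carbery and S. I. Valdimarsson. The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem. \emph{J. Funct. Anal.}, 264:1643--1663, 2013.

\bibitem{Ch14} X. Chen. A Fourier restriction theorem based on convolution powers. \emph{Proc. Amer. Math. Soc.}, 142(11):3897--3901, 2014.

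\bibitem{Ch16} X. Chen. Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem. \emph{Trans. Amer. Math. Soc.}, 368(3):1959--1977, 2016.

\bibitem{CS} X. Chen and A. Seeger. Convolution powers of Salem measures with applications. \emph{Canad. J. Math.}, 69(2):284--320, 2017.

\bibitem{CG} D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math. (2)}, 184:367--454, 2016.

\bibitem{DJR} C. Demeter, H. Jung, and D. Ryou. Maximal $\Lambda(p)$-subsets of manifolds. arXiv:2411.04248.

\bibitem{FHR} R. Fraser, K. Hambrook, and D. Ryou. Sharpness of the Mockenhaupt--Mitsis--Bak--Seeger Fourier restriction theorem in all dimensions. arXiv:2505.19526.

\bibitem{Gu10} L. Guth. The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture. \emph{Acta Math.}, 205:263--286, 2010.

\bibitem{Gu18} L. Guth. Restriction estimates using polynomial partitioning II. \emph{Acta Math.}, 221:81--142, 2018.

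\bibitem{HL} K. Hambrook and I. {\L}aba. On the sharpness of Mockenhaupt's restriction theorem. \emph{Geom. Funct. Anal.}, 23(4):1262--1277, 2013.

\bibitem{HR} I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768.

\bibitem{LW} I. {\L}aba and H. Wang. Decoupling and near-optimal restriction estimates for Cantor sets. \emph{Int. Math. Res. Not. IMRN}, 2018(9):2944--2966, 2018.

\bibitem{Ma} P. Mattila. \emph{Fourier analysis and Hausdorff dimension}. Cambridge University Press, 2015.

\bibitem{Mi} T. Mitsis. A Stein--Tomas restriction theorem for general measures. \emph{Publ. Math. Debrecen}, 60:89--99, 2002.

\bibitem{Mo} G. Mockenhaupt. Salem sets and restriction properties of Fourier transforms. \emph{Geom. Funct. Anal.}, 10(6):1579--1587, 2000.

\bibitem{OA} OpenAI. Diagonal Fourier extension for positively curved surfaces in three dimensions. Preprint, 2026, github.com/openai/math.

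\bibitem{Or} T. Orponen. On Ahlfors--David regular weighted bounds for the extension operator associated to the circle. arXiv:1402.4960.

\bibitem{RV} M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 61:1025--1045, 2008.

\bibitem{Ry} D. Ryou. Near-optimal restriction estimates for Cantor sets on the parabola. arXiv:2301.08651.

\bibitem{SR} K. S. Senthil Raani. $L^p$-integrability, dimensions of supports of Fourier transforms and applications. \emph{J. Fourier Anal. Appl.}, 20:801--815, 2014.

\bibitem{SS} P. Shmerkin and V. Suomala. Spatially independent martingales, intersections, and applications. \emph{Mem. Amer. Math. Soc.}, 251(1195), 2018.

\bibitem{SW} E. M. Stein and G. Weiss. \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem{Ta99} T. Tao. The Bochner--Riesz conjecture implies the restriction conjecture. \emph{Duke Math. J.}, 96(2):363--375, 1999.

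\bibitem{Ta03} T. Tao. A sharp bilinear restriction estimate for paraboloids. \emph{Geom. Funct. Anal.}, 13:1359--1384, 2003.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.}, 11:967--1000, 1998.

\end{thebibliography}
\end{document}
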